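\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ee}{\varepsilon}
\newcommand{\re}{\mathrm{e}}
\newcommand{\step}[2]{\par\smallskip\noindent{\bf Step #1} --- #2\\}

\title{Normal forms for one-dimensional border-collision bifurcations with arbitrary slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The skew tent map is the usual model for a border-collision bifurcation of a continuous one-dimensional map. Glendinning and Simpson justified this model, extended by a quadratic term, for certain slopes at which no period exceeds two. We treat all slopes, including those that create chaos. Off an explicit countable union of curves, the map is conjugate to a skew tent map on a fixed neighbourhood, with coefficients and conjugacy depending continuously on the bifurcation parameter $\mu$. On these curves no polynomial normal form exists. Without chaos the conjugacy is bi-Lipschitz. With chaos, a normal form of degree $k$ gives a conjugacy with H\"older exponent $1-O(|\mu|^k)$. We show that both statements are optimal.
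\end{abstract}

\section{Introduction}

A border-collision bifurcation occurs when a fixed point of a continuous map
\begin{equation}
f(x;\mu)=\begin{cases} f_L(x;\mu), & x\le 0,\\ f_R(x;\mu), & x\ge 0,\end{cases}
\label{eq:f}
\end{equation}
with smooth pieces reaches $x=0$. It is normally analysed by replacing $f$ with the skew tent map
\begin{equation}
y\mapsto\begin{cases} \nu+s_Ly, & y\le 0,\\ \nu+s_Ry, & y\ge 0,\end{cases}
\label{eq:tent}
\end{equation}
whose dynamics are known in detail \cite{ITN,SAG}. Particular attractors of a piecewise-linear approximation are known to persist for the original map \cite{NY,SG}. A normal form should do more: it should reproduce all of the local dynamics, through a conjugacy.

Glendinning and Simpson \cite{GS} obtained such conjugacies in three situations. If a fixed point merely crosses $x=0$, then $f$ is differentiably conjugate to \eqref{eq:tent}. If the bifurcation resembles a saddle-node bifurcation, or is invertible and resembles a period-doubling bifurcation, then after a quadratic term is added to \eqref{eq:tent} there are differentiable conjugacies on the separate basins of the periodic orbits. Their theorems exclude the case that one slope is positive and the other is less than $-1$, which is the only source of higher periods and chaos. They leave this case open, suggesting that topological conjugacy is the right notion for it, and they also leave open how the conjugacy depends on $\mu$.

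Here we treat every pair of slopes. We use the {\em normal form of degree $k$},
\begin{equation}
g(y)=\begin{cases} \nu+s_Ly+t_2y^2+\cdots+t_ky^k, & y\le 0,\\ \nu+s_Ry, & y\ge 0,\end{cases}
\label{eq:g}
\end{equation}
which is \eqref{eq:tent} for $k=1$ and the extended normal form of \cite{GS} for $k=2$. We determine exactly the slopes for which \eqref{eq:g} is a normal form, and how regular the conjugacy can be on a whole neighbourhood of the bifurcation.

In the chaotic case the slopes of $g$ must be tuned so that $f$ and $g$ have the same kneading sequence, as anticipated in \cite{GS2}. Several earlier results point in this direction. Piecewise-linear models of interval maps go back to Parry \cite{Pa} and Milnor and Thurston \cite{MT}, and Rugh and Tan \cite{RT} give semiconjugacies with prescribed slope ratios. Monotonicity of kneading sequences for skew tent maps is due to Misiurewicz and Visinescu \cite{MV}. Galeeva, Martens and Tresser \cite{GMT} used total length to show that increasing the slopes of an eventually expanding piecewise-affine map changes its topological type; our Lemma \ref{le:compare} is a nonlinear version of their idea. Baladi and Smania \cite{BS} showed that topological classes of piecewise expanding unimodal maps have codimension one near `good' maps, where `good' is a condition on periodic turning points. These results make the existence of a conjugate skew tent map unsurprising at good expanding slopes. We also have to deal with contracting pieces, with the boundaries of stable windows, and with turning points that are not good, where the kneading sequence jumps and the slope ratio has to be adjusted too. Away from chaos we follow \cite{GS} in matching multipliers and slope ratios, and in extending a linearisation \cite{St} along orbits \cite{Be}.

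The theorems are stated in \S\ref{sec:main}. In \S\ref{sec:reduce} we reduce $f$ and $g$ to two nearby perturbations of a fixed skew tent map. In \S\ref{sec:construct} we construct conjugacies between such perturbations, and in \S\ref{sec:match} we match kneading sequences. The existence theorems are proved in \S\ref{sec:proofs} and their optimality in \S\ref{sec:sharp}, and \S\ref{sec:disc} contains a discussion.

\section{Main results}
\label{sec:main}

\begin{definition}
A homeomorphism $h:N\to M$ between intervals {\em conjugates} $f$ on $N$ to $g$ on $M$ if $h(f(x))=g(h(x))$ whenever $x$ and $f(x)$ belong to $N$. It is {\em bi-H\"older with exponent $\theta$} if $h$ and $h^{-1}$ are both H\"older with exponent $\theta$.
\end{definition}

We call $f$ piecewise-$C^r$ if $f_L$ and $f_R$ are $C^r$ near $(x;\mu)=(0;0)$. As in \cite{GS} we assume throughout that
\begin{equation}
f_L(0;\mu)=f_R(0;\mu)=\nu(\mu),\qquad \nu(0)=0,\qquad \beta=\nu'(0)>0,
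\end{equation}
and we write $a_L=\frac{\partial f_L}{\partial x}(0;0)$ and $a_R=\frac{\partial f_R}{\partial x}(0;0)$.

The {\em exceptional set} $\cE$ consists of the following points $(a_L,a_R)$ and their images under $(a_L,a_R)\mapsto(a_R,a_L)$:
\begin{itemize}
\item the lines $a_R=0$, $a_R=1$ and $a_R=-1$;
\item the curve $a_La_R=1$ with $a_L<0$;
\item for each $n\ge2$, the arc $a_L^{n-1}a_R=-1$ with $a_L>0$ and $a_L+a_L^2+\cdots+a_L^{n-1}\le1$.
\end{itemize}
On the $n$th arc a period-$n$ orbit of \eqref{eq:tent} has multiplier $-1$. We divide the complement of $\cE$ into three parts. The set $\cA$ is where $(a_L-1)(a_R-1)>0$ and $(a_L+1)(a_R+1)>0$; here a fixed point just crosses $x=0$. The set $\cC$ is where $\min(a_L,a_R)<-1$ and $a_La_R<-1$; here infinitely many periodic orbits are created. The remainder is $\cB$; here there are two periodic orbits on one side of the bifurcation. We refer to periodic orbits, including fixed points, as {\em cycles}.

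\begin{theorem}[Normal forms for all slopes]
Let $k\ge1$, and suppose $f$ is piecewise-$C^{k+1}$ with $(a_L,a_R)\notin\cE$. Then there exist $p,\mu_0,C>0$, continuous functions $s_L(\mu)=a_L+O(\mu)$, $s_R(\mu)=a_R+O(\mu)$ and $t_2(\mu),\ldots,t_k(\mu)$, and a jointly continuous function $h(x;\mu)$, such that for all $|\mu|<\mu_0$
\begin{enumerate}
\item $h(\cdot;\mu)$ fixes $0$ and conjugates $f$ on $N=(-p,p)$ to \eqref{eq:g}, with $\nu=\nu(\mu)$, on an interval $M(\mu)$;
\item $h(\cdot;\mu)$ is bi-H\"older with exponent $1-C|\mu|^k$;
\item if $(a_L,a_R)\in\cC$ and the skew tent map with slopes $a_L,a_R$ and constant term $\nu(\mu)\neq0$ has an attracting cycle that avoids $0$, then $h(\cdot;\mu)$ is $C^1$ with non-zero derivative on the basin of the corresponding cycle of $f$.
\end{enumerate}
For any $\ee>0$ we can choose $p$ and $\mu_0$ so that the endpoints of $M(\mu)$ are within $\ee p$ of $\pm p$.
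\label{th:all}
\end{theorem}

The H\"older constants may depend on $\mu$. With $k=1$ the theorem says that the skew tent map itself is a topological normal form for all slopes outside $\cE$. When there is no chaos more is true.

\begin{theorem}[Bifurcations without chaos]
Suppose $f$ is piecewise-$C^2$ and $(a_L,a_R)\in\cA\cup\cB$. Then the conclusions of Theorem \ref{th:all} hold for $k=1$ with $h(\cdot;\mu)$ bi-Lipschitz. They also hold for $k=2$ with $h(\cdot;\mu)$ bi-Lipschitz and, in addition, $C^1$ near every point whose orbit does not land on a repelling cycle.
\label{th:simple}
\end{theorem}

Compared with Theorems 2.2 and 2.3 of \cite{GS}, this gives one conjugacy on all of $N$, uses one derivative fewer, and includes non-invertible period-doubling. We do not restate their separate conjugacies on basins of repulsion.

To state the last theorem, let $\varphi(x)=x+\cdots$ be the formal series that linearises $f_R(\cdot;0)$, and let $t_j^*$ be the coefficient of $y^j$ in $\varphi\circ f_L(\cdot;0)\circ\varphi^{-1}$. It is defined when $f$ is piecewise-$C^j$. If $c_L$ and $c_R$ are the coefficients of $x^2$ in $f_L(\cdot;0)$ and $f_R(\cdot;0)$, then $t_2^*=c_L-\frac{a_L(1-a_L)}{a_R(1-a_R)}c_R$.

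\begin{theorem}[Optimality]\
\begin{enumerate}
\item For each $(a_L,a_R)\in\cE$ there is a piecewise-$C^\infty$ family $f$ such that, for a sequence of values $\mu\to0$ (possibly $\mu=0$), $f$ on a fixed neighbourhood of $0$ is not conjugate to any map with two polynomial pieces.
\item For each $(a_L,a_R)\in\cB$ the same holds with `conjugate' replaced by `conjugate by a $C^1$ diffeomorphism'.
\item Suppose $(a_L,a_R)\in\cC$ and $f$ is piecewise-$C^{k+1}$ with $t_{k+1}^*\ne0$. Consider any normal forms of degree $k$ with $\nu\to0$, $s_L\to a_L$, $s_R\to a_R$ and $t_j=O(1)$ as $\mu\to0$. There exist $c,p>0$ such that, for all small $\mu$ of one sign, a bi-H\"older conjugacy from $f$ on a fixed neighbourhood $N\subset(-p,p)$ of $0$ to $g$ on a subinterval of $(-p,p)$ has exponent at most $1-c|\mu|^k$.
\end{enumerate}
\label{th:sharp}
\end{theorem}

The condition $t_{k+1}^*\neq0$ is generic. The resulting classification is as follows.
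\begin{center}
\begin{tabular}{c|l|l}
slopes & always attainable on a whole neighbourhood & not always attainable\\ \hline
$\cA$ & $C^1$ conjugacy \cite[Theorem 2.1]{GS} & \\
$\cB$ & bi-Lipschitz conjugacy & $C^1$ conjugacy\\
$\cC$ & H\"older exponent $1-O(|\mu|^k)$ & exponent $1-o(|\mu|^k)$\\
$\cE$ & & any conjugacy
\end{tabular}
\end{center}

\section{Reduction to perturbations of a skew tent map}
\label{sec:reduce}

Until \S\ref{sec:sharp} we assume $(a_L,a_R)\notin\cE$ and that $\mu$ is small. The symbols $O$ and $o$ refer to $\mu\to0$. Constants $C,c>0$ may change from line to line but do not depend on $\mu$, whereas $C_\mu$ may. Primes denote derivatives in the phase variable, and composition is often written as juxtaposition.

\subsection{A polynomial change of coordinates}

\begin{lemma}
Suppose $f$ is piecewise-$C^k$ and piecewise-$C^2$. There are polynomials $\varphi(\cdot;\mu)$ with $\varphi(0)=0$, $\varphi(\nu)=\nu$ and $\varphi'(0)=1+O(\mu)$, and normal forms $g$ of degree $k$, both continuous in $\mu$, such that $\bar f=\varphi f\varphi^{-1}$ satisfies
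\[
\bar f_i'(0)=g_i'(0)=a_i+O(\mu),\qquad \bar f_i'(y)-g_i'(y)=o\big((|y|+|\mu|)^{k-1}\big),\qquad i=L,R.
\]
At $\mu=0$ we have $t_j=t_j^*$. If $f$ is piecewise-$C^{k+1}$, the error is $O((|y|+|\mu|)^k)$.
\label{le:formal}
\end{lemma}

\begin{proof}
The map $f_R$ has a fixed point $x_R=O(\mu)$ with multiplier $\lambda=a_R+O(\mu)$, and $\lambda^j\ne\lambda$ for $j\ge2$. Solving order by order gives a unique polynomial $\varphi_0$ of degree at most $k$, with $\varphi_0(x_R)=0$ and $\varphi_0'(x_R)=1$, such that $\varphi_0f_R\varphi_0^{-1}$ agrees with multiplication by $\lambda$ to order $k$ at $0$. Let $\varphi$ be the multiple of $\varphi_0-\varphi_0(0)$ that fixes $\nu$, with $\varphi=\varphi_0$ at $\mu=0$. By Taylor's theorem $\bar f_R'-\lambda$ satisfies the error bounds. Let $g_L$ and $g_R$ be the Taylor polynomials at $0$ of $\bar f_L$ and $\bar f_R$, of degrees $k$ and $1$.
\end{proof}

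This change of coordinates affects none of our conclusions, so we write $f$ for $\bar f$.

\subsection{Rescaling}

Fix a small $p_0>0$, and continue each piece of $f$ and $g$ affinely outside $[-p_0,p_0]$ so that it becomes a $C^1$ diffeomorphism of $\bR$. For $\mu\ne0$ put $F(z)=f(\nu z)/\nu$ and $G(z)=g(\nu z)/\nu$. If $\nu<0$ this exchanges the two pieces, and we exchange the labels $L$ and $R$ accordingly. Each sign of $\mu$ is treated separately. As $\mu\to0$ both maps converge to the skew tent map $T$ with pieces $T_i(z)=1+a_iz$.

We say that $F$ is a {\em perturbation of $T$} if its pieces are $C^1$ on $\bR$, depend continuously on $\mu\neq0$ together with their derivatives, and satisfy
\[
F_i(0)=1,\qquad \sup|F_i'-a_i|\le\ee_0,\qquad F_i'(0)\to a_i,\qquad {\rm Lip}(F_i')=O(\mu).
\]
Here $\ee_0$ is as small as we need, depending only on $T$. Our $F$ and $G$ are perturbations of $T$ if $p_0$ is small, and under the hypotheses of Theorem \ref{th:all}
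\begin{equation}
F_i'-G_i'=O(\delta)\ \text{ on bounded intervals},\qquad \delta=|\mu|^k.
\label{eq:close}
\end{equation}
Let $G^{u,v}$ have pieces $1+\re^u(G_L-1)$ and $1+\re^v(G_R-1)$. This is again a rescaled normal form of degree $k$. We will find $u,v=O(\delta)$ for which $G^{u,v}$ is conjugate to $F$ on $\bR$.

\subsection{Linearisation}

The following is a global form of the theorem of Koenigs and Sternberg \cite{St}.

\begin{lemma}
Let $\Phi$ be a diffeomorphism of $\bR$ with $\log|\Phi'|$ bounded and Lipschitz, and with $\sup|\Phi'|<1$ or $\inf|\Phi'|>1$. Let $z^*$ be its fixed point and $\lambda=\Phi'(z^*)$. There is a $C^1$ diffeomorphism $\kappa_\Phi$ of $\bR$ with $\kappa_\Phi(z^*)=0$, $\kappa_\Phi'(z^*)=1$ and $\kappa_\Phi\circ\Phi=\lambda\kappa_\Phi$. It depends continuously on $\Phi$ when the bounds on $\Phi$ are uniform.
\label{le:koenigs}
\end{lemma}

\begin{proof}
Replacing $\Phi$ by its inverse if necessary, assume $|\lambda|<1$. Define $\kappa_\Phi'(z)=\prod_{j\ge0}\Phi'(\Phi^j(z))/\lambda$. The product converges geometrically and locally uniformly. Differentiation verifies the functional equation, which in turn shows that $\kappa_\Phi$ is onto.
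\end{proof}

Suppose $\Phi$ is such a composition of pieces of $F$, and $\Psi$ is the same composition for $G$, with multiplier $\tilde\lambda$. By \eqref{eq:close}, $\chi=\log|\tilde\lambda|/\log|\lambda|=1+O(\delta)$. For each $\sigma>0$ the map
\begin{equation}
H_\sigma(z)=\kappa_\Psi^{-1}\big(\sigma\,{\rm sgn}(\zeta)|\zeta|^\chi\big),\qquad\zeta=\kappa_\Phi(z),
\label{eq:H}
\end{equation}
conjugates $\Phi$ to $\Psi$. It is locally bi-H\"older with exponent $1-O(\delta)$. It is a $C^1$ diffeomorphism away from $z^*$, and also at $z^*$ if $\lambda=\tilde\lambda$.

\section{Conjugacies between perturbations}
\label{sec:construct}

In this section $F$ and $G$ are any two perturbations of $T$ satisfying \eqref{eq:close}. We call $T$ {\em chaotic} if $a_L>0$, $a_R<-1$ and $a_La_R<-1$, and {\em simple} otherwise.

Whenever $a_L>0$ and $a_R<-1$ we write $a=a_L$ and $b=-a_R$. If $a<1$, let $n\ge2$ be the least integer with $a^{n-1}b\le1$. If $a>1$, let $z_L<0$ be the fixed point of $F_L$. Define
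\[
\eta(F)=\begin{cases}F_L^{n-2}F_R(1), & a<1,\\ F_R(1)-z_L, & a>1,\end{cases}
\qquad
X=\begin{cases}[F(1),1], & a<1,\\ [z_L,1], & a>1.\end{cases}
\]
We call $F$ {\em expanding} if $a_L>0$, $a_R<-1$ and $\eta(F)\ge0$. Then $T$ is chaotic and $F(X)\subset X$. If $a<1$ and $\eta(T)\le0$, then $a^{n-1}b<1$, since equality would put the slopes in $\cE$.

\subsection{Derivatives along words}

For a word $w=w_0\cdots w_{j-1}$ in the letters $L,R$, put $F_w=F_{w_{j-1}}\cdots F_{w_0}$ and $\Lambda_w(F)=|F_w'(F_w^{-1}(0))|$. For chaotic $T$ we call $w$ {\em expanding} if $a>1$, or if $a<1$ and $w$ does not contain $L^{n-1}$. In the second case $a^{n-2}b>1$. Hence in both cases there is $\rho>1$ with $|F_w'|\ge c\rho^j$ on $\bR$ for all expanding $w$ of length $j$.

\begin{lemma}
There is $r>1$ such that the following hold for all expanding words $w$ of length $j$.
\begin{enumerate}
\item[a)] The backward orbit along $w$ of a point of $[-1,1]$ stays in $(-r,r)$.
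\item[b)] If $F_w(z)$ lies in a given bounded interval, then $c\le|F_w'(z)|/\Lambda_w(F)\le C$.
\item[c)] If $|\log(F_i'/G_i')-\ell_i|\le\ell$ on $[-r,r]$ for $i=L,R$, and $\Delta=\ell+|\ell_L|+|\ell_R|$, then
\[
\Big|\log\frac{\Lambda_w(F)}{\Lambda_w(G)}-\sum_{i<j}\ell_{w_i}\Big|\le j\,\big(\ell+O(\mu)\Delta\big).
\]
\end{enumerate}
\label{le:words}
\end{lemma}

\begin{proof}
Subwords of $w$ are expanding. A backward orbit satisfies $|z_i|\le(|z_{i+1}|+1)/\inf|F_{w_i}'|$, and iterating this gives (a). Two backward orbits along $w$ approach each other geometrically, which gives (b). In (c) we have $|F_i-G_i|\le C\Delta$ on $[-r,r]$. So the backward orbits $z_i,y_i$ of $0$ under $F,G$ satisfy $|z_i-y_i|\le(|z_{i+1}-y_{i+1}|+C\Delta)/\inf|G_{w_i}'|$, and hence $|z_i-y_i|\le C\Delta$. Now use ${\rm Lip}(G_i')=O(\mu)$.
\end{proof}

\subsection{The non-expanding case}

Each row of the following table gives a composition $\Phi$ to which Lemma \ref{le:koenigs} applies, with fixed point $z^*$, and an interval $V$ on which $\Phi$ is the first return map of $F$.
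\begin{center}
\begin{tabular}{c|l|l|l}
row & condition & $\Phi$ & $V$\\ \hline
1 & $a_R>0$ & $F_R$ & $[0,\infty)$\\
2 & $-1<a_R<0$ & $F_R$ & $[0,1]$\\
3 & $a_R<-1$, $a_L<0$ & $F_RF_L$ & $(-\infty,0]$\\
4 & $a_R<-1$, $0<a_L<1$, $\eta(F)<0$ & $F_L^{n-2}F_RF_L$ & $[\eta(F),0]$\\ \hline
5 & $a_L>1$ & $F_L$ & $(-\infty,z^*]$\\
6 & $-1<a_R<0$, $a_La_R>1$ & $F_RF_L$ & $(-\infty,z^*]$
\end{tabular}
\end{center}
Only row 4 needs comment. There $\Phi$ is a decreasing contraction with $\Phi(0)=\eta(F)$, so $\Phi(V)\subset V$ and $\Phi<0$ on $V$. Now $F_L(z)<0$ implies $z<0$, and $F_R(z)<0$ implies $z>0$. Working backwards, points of $V$ do follow the pieces in $\Phi$, and $F^2(V)<\cdots<F^{n-1}(V)<V<F(V)$.

Let $S$ be the union of the forward images of the intervals $V$ in all rows that apply. If $F$ is not expanding, then one of rows 1--4 applies, unless $a_L>1$, $a_R<-1$ and $\eta(F)<0$. In that {\em escaping case} we add the points $0$ and $1$ to $S$. So $S$ is closed and forward invariant, has finitely many components, and contains $0$ unless $F$ is expanding.

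\begin{lemma}
\begin{enumerate}
\item[a)] If $T$ is simple, then $F$ has at most one attracting cycle, at most one repelling cycle, and no other cycles. Every orbit enters the interior of $S$ or lands on the repelling cycle. Points near that cycle but not on it do the former.
\item[b)] If $T$ is chaotic, then $F(X)\subset X\cup S$, and every bounded set is mapped into $X\cup S$ by some iterate. Orbit segments in $X\setminus(S\cup\{0\})$ have expanding itineraries.
\end{enumerate}
In both cases the points that are eventually mapped to $0$ or to the interior of $S$ are dense.
\label{le:orbits}
\end{lemma}

\begin{proof}
(a) Points of $S$ enter its interior, except for the cycle of $z^*$ in rows 5 and 6. Consider an orbit that avoids $S$. In rows 1 and 2 it would eventually stay in $z<0$, or (row 2 with $a_L<0$) return there at every second step. It would then increase to a fixed point of $F_L$ or $F_RF_L$ in $z\le0$ that attracts it, and no such point exists. In row 3, and in row 4 where now $n=2$, the orbit eventually stays in $(0,1]$. There $F_R$ expands, so the orbit lands on the fixed point of $F_R$. A point near a repelling cycle moves away from it until it enters the interior of $S$. Only countably many points land on that cycle.

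(b) We have $F\le1$. If $a>1$ then $(-\infty,1]\subset X\cup S$. If $a<1$ then $F(z)-z\ge1$ for $z\le0$. This gives the first two claims. If $a<1$, a run of $n-1$ letters $L$ in $X$ ends in $[\eta(F),0)$, which is empty or contained in $S$. Finally, an open interval whose images miss $0$ and the interior of $S$ would grow exponentially inside $X$.
\end{proof}

Inspection of the table shows that two cycles occur for simple $T$, for one sign of $\mu$, exactly when $(a_L,a_R)\in\cB$. They are either two fixed points, or the fixed point of $F_R$ and a period-two orbit.

\begin{lemma}
Suppose $F$ and $G$ are not expanding. Then an increasing homeomorphism $h$ of $\bR$ with $h(0)=0$ conjugates $F$ to $G$ and equals a map \eqref{eq:H} on each interval $V$.
\label{le:pull}
\end{lemma}

\begin{proof}
In rows 1--4 choose $\sigma$ so that $H_\sigma(0)=0$. In rows 5 and 6 take $\sigma=1$, except that in the escaping case choose $\sigma$ so that $H_\sigma(F(1))=G(1)$, and put $h(0)=0$ and $h(1)=1$. Transport $H_\sigma$ to the images of $V$ using the conjugacy relation. This gives an increasing conjugacy $h$ from $S$ onto the corresponding set $\tilde S$ for $G$, fixing $0$ and $1$.

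Suppose $h$ has been extended to an increasing conjugacy $F^{-j}(S)\to G^{-j}(\tilde S)$. For $z\in F^{-j-1}(S)$ on side $i$ put $h(z)=G_i^{-1}hF_i(z)$. Since $h(1)=1$, this is an increasing bijection onto the part of $G^{-j-1}(\tilde S)$ on side $i$, and it agrees with the previous definition. In the limit we obtain an increasing bijection between two dense sets, by Lemma \ref{le:orbits}. It extends to a homeomorphism.
\end{proof}

\begin{lemma}
Let $h$ be as in Lemma \ref{le:pull}.
\begin{enumerate}
\item[a)] If $T$ is simple and corresponding cycles have equal multipliers, then $h$ is locally bi-Lipschitz.
\item[b)] Suppose one of rows 1--4 applies, the attracting cycles (if any) have equal multipliers, and $F_L'(0)/F_R'(0)=G_L'(0)/G_R'(0)$. Then $h$ is $C^1$ with non-zero derivative near every point that enters the interior of $S$.
\end{enumerate}
\label{le:lip}
\end{lemma}

\begin{proof}
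In both parts $h$ is a $C^1$ diffeomorphism on the interior of $S$. The formula $h=G_i^{-1}hF_i$ carries local bi-Lipschitz regularity to preimages, and carries $C^1$ regularity to preimages other than $0$.

For (a) it remains to consider a point of the repelling cycle. In the coordinates of Lemma \ref{le:koenigs}, $h$ commutes near this point with multiplication by the multiplier. It is bi-Lipschitz on compact subsets of a punctured neighbourhood, by Lemma \ref{le:orbits}a. By scaling it is bi-Lipschitz near the point.

For (b), the orbit of $1$ avoids $0$ and enters the interior of $S$, so $h$ is $C^1$ near $1$. The one-sided derivatives of $h$ at $0$ are $h'(1)F_i'(0)/G_i'(0)$, and these are equal. This is the calculation of \cite{GS}.
\end{proof}

\subsection{The expanding case}

Let $T$ be chaotic. We recall some kneading theory \cite{CE,MT}. The {\em cylinder} $Z_w$ is the open interval of points whose itinerary begins with $w$, and $w$ is {\em admissible} if $Z_w\ne\varnothing$. A word is {\em even} if it has an even number of letters $R$. Itineraries are ordered by their first difference, with $L\prec R$ after an even prefix and $R\prec L$ after an odd one. This agrees with the order on $\bR$. Let $K(F)$ be the termwise limit of the itinerary of $z$ as $z\uparrow1$.

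The words $Lw$ and $Rw$ are admissible exactly when $Z_w$ meets $(-\infty,1)$. Equivalently, $w$ is admissible and is $\preceq$ the prefix of $K(F)$ of the same length. By induction, if $K(F)\preceq K(G)$ then all words admissible for $F$ are admissible for $G$. A word that is admissible remains so for nearby maps, so
\begin{equation}
K(F)\preceq\lim K(F_j)\quad\text{whenever $F_j\to F$ and the termwise limit exists.}
\label{eq:lsc}
\end{equation}
If $a<1$, then $\eta(F)<0$ exactly when $K(F)$ begins with $RL^{n-1}$. If $a>1$, then $\eta(F)\le0$ exactly when $K(F)=RL^\infty$. Hence
\begin{equation}
\eta(F)>0>\eta(G)\ \Rightarrow\ K(F)\prec K(G),\qquad \eta(F)=\eta(G)=0\ \Rightarrow\ K(F)=K(G),
\label{eq:etaK}
\end{equation}
where for $a<1$ the common sequence in the second statement is $(RL^{n-2}R)^\infty$.

\begin{lemma}
If $F$ and $G$ are expanding and $K(F)=K(G)$, then an increasing homeomorphism $h$ of $\bR$ with $h(0)=0$ conjugates $F$ to $G$. If $a>1$, it equals $H_1$ on $S$.
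\label{le:knead}
\end{lemma}

\begin{proof}
The two maps have the same admissible words, in the same order. Matching the endpoints of their cylinders gives an increasing bijection between the preimages of $0$, which commutes with the dynamics. If $a<1$ these preimages are dense in $\bR$ by Lemma \ref{le:orbits}, and we extend by continuity. If $a>1$ they are a dense subset of the invariant interval $[z_L,F_R^{-1}(z_L)]$. We extend to this interval by continuity, use $H_1$ to its left, and use $G_R^{-1}H_1F_R$ to its right.
\end{proof}

\begin{lemma}
If $T$ is chaotic, the conjugacies of Lemmas \ref{le:pull} and \ref{le:knead} are locally bi-H\"older with exponent $1-O(\delta)$.
\label{le:holder}
\end{lemma}

\begin{proof}
By symmetry we only consider $h$. Let $\theta=1-C_1\delta$ with $C_1$ large. Then $h$ is locally $\theta$-H\"older on $S$. This property passes to preimages, so by Lemma \ref{le:orbits}b it suffices to prove it on $X$.

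Let $\Gamma=\partial S\cup\{0\}$, fix an integer $M\ge1/\delta$, and let $d$ be less than the distance between any two distinct points of the finite set $\bigcup_{i\le M}F^i(\Gamma)$. Choose $d'>0$ so that $|h(J)|<d'$ implies $|J|<d$ for intervals $J\subset X\cup F(X)$.

Given an open interval $J_0\subset X$, define intervals $J_j$ as follows. If $|h(J_j)|\ge d'$, stop. Otherwise $J_j$ contains at most one point of $\Gamma$. Cut it there if so, and let $J_j'$ be the part with the longer image under $h$ (or $J_j'=J_j$ if there is no cut). If $J_j'\subset S$, stop. Otherwise put $J_{j+1}=F(J_j')$.

After a cut, the next $M$ intervals each have an endpoint in $\bigcup_{i\le M}F^i(\Gamma)$, so they are not cut. The first $j$ steps follow an expanding word $w$. By Lemma \ref{le:words}b, each cut keeps a proportion at least $c$ of the surviving part of $h(J_0)$. Therefore
\[
|h(J_j)|\ge c^{\,2+j/M}\Lambda_w(G)\,|h(J_0)|,\qquad |J_j|\le C\Lambda_w(F)\,|J_0|.
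\]
The first bound grows exponentially in $j$, so the process stops. At that time $|h(J_j)|\le C_\mu|J_j|^\theta$, either because $|J_j|$ is bounded below or because $J_j'\subset S$. By Lemma \ref{le:words}c, $\Lambda_w(F)\le\re^{C\delta j}\Lambda_w(G)$. Thus
\[
|h(J_0)|\le C_\mu\,\re^{C\delta j}\Lambda_w(F)^{\theta-1}|J_0|^\theta\le C_\mu\big(\re^{C}\rho^{-C_1}\big)^{\delta j}|J_0|^\theta,
\]
which is at most $C_\mu|J_0|^\theta$ if $C_1$ is large.
\end{proof}

\section{Matching kneading sequences}
\label{sec:match}

Here $T$ is chaotic. We use an intermediate value argument. We first show that increasing the slopes increases the kneading sequence, and then determine when it can jump.

\subsection{Comparison}

Call a vector $(\omega_L,\omega_R)$ {\em positive} if $\omega_R>0$ and $q\omega_L+(1-q)\omega_R>0$, either for $q=1$ or for some $q$ with $\re/a<q<1$. Except in Proposition \ref{pr:J}, we only need the vector $(1,1)$.

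\begin{lemma}
For each positive $\omega$ there is $\ee_1>0$ with the following property. Let $P,Q$ be perturbations of $T$ with $P$ expanding. If $\tau>0$ is small and $|\log(P_i'/Q_i')-\tau\omega_i|\le\ee_1\tau$ on $[-r,r]$ for $i=L,R$, then $K(Q)\prec K(P)$.
\label{le:compare}
\end{lemma}

\begin{proof}
\step{1}{Bound a sum over cylinders of $Q$.}
This is the argument of Lasota and Yorke \cite{LY}. For a word $w$ of length $j$, let $Z_w^r$ be the interval of points in the $Q$-cylinder $Z_w$ whose iterates up to time $j$ lie in $(-r,r)$. Let $\Sigma_j$ be the sum of $\Lambda_w(Q)^{-1}$ over expanding $w$ of length $j$ with $Z_w^r\neq\varnothing$. By Lemma \ref{le:words}, an extension $ww'$ by $M$ letters has $\Lambda_{ww'}(Q)\ge c\rho^M\Lambda_w(Q)$. Fix $M$ with $c\rho^M\ge4$, and let $d$ be the least gap in the finite set $\bigcup_{i<M}Q^{-i}(0)$.

If $|Q^j(Z_w^r)|<d$, then $w$ has at most two extensions counted in $\Sigma_{j+M}$. Otherwise $\Lambda_w(Q)^{-1}\le C|Z_w^r|/d$, and the sum of these terms is at most $C/d$. So $\Sigma_{j+M}\le\frac12\Sigma_j+C_\mu$, and $\Sigma_j$ is bounded.

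\step{2}{Compare lengths.}
Suppose $K(P)\preceq K(Q)$. Let $X$ be the invariant interval of $P$ and $E_j=\{z\in X\,|\,P^j(z)>0\}$. All but countably many points of $X$ lie in infinitely many $E_j$, so $\sum|E_j|=\infty$ by the Borel--Cantelli lemma.

On the other hand $|E_j|\le C\sum\Lambda_w(P)^{-1}$, summed over expanding $w$ of length $j$ with $wR$ admissible for $P$. Then $wR$ is admissible for $Q$, so $w$ is counted in $\Sigma_j$ by Lemma \ref{le:words}a. Let $l(w)$ be the number of letters $L$ in $w$. If $l(w)\le qj$, then $\sum\omega_{w_i}\ge cj$, so for small $\ee_1$ Lemma \ref{le:words}c gives $\Lambda_w(P)\ge\re^{c\tau j}\Lambda_w(Q)$. These words contribute at most $\re^{-c\tau j}\Sigma_j$. Other words exist only if $q<1$. With $a'=a-\ee_0$ they contribute at most
\[
\sum_w(a')^{-l(w)}\re^{\,l(w)-qj}=\re^{-qj}(1+\re/a')^j\le\re^{-(q-\re/a')j}.
\]
So $|E_j|$ decays exponentially, a contradiction.
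\end{proof}

\subsection{Periodic turning points}

The next two lemmas concern $T$ alone. The first is the well-known renormalisation of skew tent maps \cite{ITN}. Put $c_j=T_L^{j-2}T_R(1)$ for $j\geq2$.

\begin{lemma}
Suppose $c_j<0<c_{j+1}$, and let $\alpha=a^{j-1}b$ and $\gamma=a^{j-2}b^2$. If $\alpha>1$ and $\frac1\alpha+\frac1\gamma\ge1$, then on $I=[c_j,(1-\alpha)c_j]$ the pieces of $T^j$ are $T_L^{j-2}T_RT_i$, $i=L,R$. The map $z\mapsto z/c_j$ conjugates $T^j$ on $I$ to the skew tent map with $(a,b)=(\gamma,\alpha)$ on $[1-\alpha,1]$. Also $\gamma>1$.
\label{le:renorm}
\end{lemma}

\begin{proof}
The two compositions are $c_j-\alpha z$ for $z\le0$ and $c_j+\gamma z$ for $z\ge0$. Together they map $I$ into itself, because $\alpha\gamma\le\alpha+\gamma$. Since $c_{j+1}=1+ac_j>0$, we have $(\alpha-1)|c_j|<\frac{\alpha}{\gamma a}=\frac1b$, so $I\subset(-\infty,1)$. Now $T_L(y)<1$ implies $y<0$, and $T_R(y)<1$ implies $y>0$. Working backwards, points of $I$ follow the stated pieces. Finally $\gamma>1$ is clear if $a\geq1$, and follows from $\gamma=\alpha b/a$ otherwise.
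\end{proof}

\begin{lemma}
Suppose $0$ has period $m$ under $T$, and let $W$ be the itinerary of $1$ up to its arrival at $0$. If $\Lambda_{WL}(T)^{-1}+\Lambda_{WR}(T)^{-1}\ge1$, then $W=RL^{m-2}$ and $a<1$.
\label{le:periodic}
\end{lemma}

\begin{proof}
We use induction on $m\ge3$. If $W=RL^{m-2}$, then $c_m=0$ gives
\begin{equation}
\Lambda_{WL}(T)=\sum_{i=1}^{m-1}a^i,\qquad\Lambda_{WR}(T)=\Big(\sum_{i=1}^{m-1}a^{i-m/2}\Big)^2\ge(m-1)^2.
\label{eq:alphagamma}
\end{equation}
So the hypothesis forces $a<1$.

Otherwise $W$ begins with $RL^{j-1}R$ for some $j\ge2$, and $c_j<0<c_{j+1}$. We show that the hypothesis fails. Let $\alpha,\gamma$ be as in Lemma \ref{le:renorm}. The value $\alpha=1$ is excluded by $\cE$. If $\alpha<1$, the orbit of $0$ is trapped as in row 4 and is not periodic. So $\alpha>1$.

If $\frac1\alpha+\frac1\gamma\ge1$, then Lemma \ref{le:renorm} gives a skew tent map with left slope $\gamma>1$, period $m/j$, and the same pair of one-sided multipliers. By induction the hypothesis fails.

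Suppose $\frac1\alpha+\frac1\gamma<1$. The orbit lies in $[c_2,1]$, so $WL$ consists of blocks $RL^i$ with $i\le j-1$. Each has slope at least $\min(b,\alpha)>1$ in modulus, and the first has slope $-\alpha$. So $\Lambda_{WL}(T)\ge\alpha$ and $\Lambda_{WR}(T)=\frac ba\Lambda_{WL}(T)\ge\gamma$, and again the hypothesis fails.
\end{proof}

We write $T\in\cJ$ if the hypotheses of Lemma \ref{le:periodic} hold and $a^{m-1}b>1$. In this case the {\em blocks} are the words $RL^{m-2}R$ and $RL^{m-1}$.

\begin{lemma}[no jumps]
Let $P,Q$ be perturbations of $T$ with $P$ expanding. Suppose there are maps $Q_j\to Q$ with $K(Q)\prec K(P)\preceq\lim K(Q_j)$. If $\mu$ is small, then $T\in\cJ$, and both $K(P)$ and $K(Q)$ are concatenations of blocks.
\label{le:jump}
\end{lemma}

\begin{proof}
\step{1}{Locate the jump.}
If the $Q$-orbit of $1$ avoids $0$, then $K(Q_j)\to K(Q)$. So $0$ has some period $m$ under $Q$. Let $W$ be the itinerary of $1$ up to $0$. Let $A$ be the even word and $B$ the odd word among $WL$ and $WR$. They are adjacent words of length $m$, with $A\prec B$. We have $K(Q)=A^\infty$, and $\lim K(Q_j)$ is a concatenation of $A$ and $B$. The least such concatenation is $A^\infty$ and the greatest is $BA^\infty$. Thus
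\begin{equation}
A^\infty\prec K(P)\preceq BA^\infty.
\label{eq:jump}
\end{equation}

\step{2}{Find an invariant interval.}
Ignore the countably many preimages of $0$, and let $Y$ be the set of $z<1$ whose $P$-itinerary is $\succeq A^\infty$. By \eqref{eq:jump} this is a subinterval of $(0,1)$ of positive length, and its itineraries lie between $A^\infty$ and $BA^\infty$. Such an itinerary is $A\Sigma$ or $B\Sigma$ for some sequence $\Sigma$, and in both cases $\Sigma\succeq A^\infty$ by parity. So $P^m(Y)\subset Y$, and $K(P)$ is a concatenation of $A$ and $B$. Comparing lengths,
\begin{equation}
1\le\sup_{[0,1]}|P_A'|^{-1}+\sup_{[0,1]}|P_B'|^{-1},
\label{eq:length}
\end{equation}
where a term can be omitted if its word does not occur in $Y$. Words that occur are expanding, so $c\rho^m\le2$ and $m$ is bounded.

\step{3}{Pass to the limit.}
Suppose the conclusion fails for a sequence $\mu\to0$. We can assume $W$ is constant. Then $0$ has some period $m'$ under $T$, dividing $m$. Let $A',B'$ be the corresponding words. For small $\mu$, $A$ and $B$ are concatenations of $A'$ and $B'$. Hence \eqref{eq:jump}, and so also \eqref{eq:length}, holds for $A'$ and $B'$. Letting $\mu\to0$ and using Lemma \ref{le:periodic} gives $a<1$, $A'=RL^{m'-2}R$ and $B'=RL^{m'-1}$. Since $K(P)\ne A'^\infty$, it contains $B'$, so $B'$ is expanding and $a^{m'-1}b>1$. Thus $T\in\cJ$ and the conclusion holds after all.
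\end{proof}

\subsection{Choice of the slopes}

Call a family $G^\tau$ of perturbations of $T$, defined for $\tau=O(\delta)$ and continuous in $(\mu,\tau)$, {\em transverse} if there is a positive $\omega$ such that on bounded intervals
\[
\log\frac{(G_i^0)'}{F_i'}=O(\delta),\qquad\log\frac{(G_i^\tau)'}{(G_i^{\tau'})'}=(\tau-\tau')(\omega_i+o(1)).
\]
If $a<1$ we require $\omega=(1,1)$. The basic example is $G^{\tau,\tau}$. Below, $\chi$ is the exponent in \eqref{eq:H} for $\Phi=F_L$ if $a>1$, and $\chi=1$ if $a<1$.

\begin{proposition}
Suppose $\eta(T)\ge0$, $T\notin\cJ$, and $G^\tau$ is transverse. There is a function $\tau(\mu)=O(\delta)$, continuous for $\mu\neq0$, such that $G=G^{\tau(\mu)}$ satisfies:
\begin{enumerate}
\item[a)] if $\eta(F)\ge0$, then $\eta(G)\ge0$ and $K(G)=K(F)$;
\item[b)] if $\eta(F)\le0$, then $\eta(G)=-|\eta(F)|^\chi$.
\end{enumerate}
\label{pr:match}
\end{proposition}

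\begin{proof}
\step{1}{Solve (b).}
This case arises only if $\eta(T)=0$. Up to $o(1)$, the difference quotients of $\tau\mapsto\eta(G^\tau)$ equal the derivative of $\eta(T)$ when $(\log a,\log b)$ moves with velocity $\omega$. This derivative is
\[
\sum_{i=0}^{n-2}(i-n+1)a^i\quad(a<1),\qquad-\frac{ab}{a-1}\Big(\frac1a\,\omega_L+\Big(1-\frac1a\Big)\omega_R\Big)\quad(a>1).
\]
Both are negative, the second because $1/a<q$. The function $\tau\mapsto|\eta(F)|^{\chi}$ has Lipschitz constant $o(1)$, and $\eta(G^0)+|\eta(F)|^\chi=O(\delta)$ at $\tau=0$. So (b) has a unique solution $\tau=O(\delta)$, continuous in $\mu$. If $\eta(F)=0$ it also satisfies (a), by \eqref{eq:etaK}.

\step{2}{Solve (a) when $\eta(F)>0$.}
Let $\tau_0=C_0\delta$ with $C_0$ large. Lemma \ref{le:compare} gives $K(G^{-\tau_0})\prec K(F)$. Also $K(F)\prec K(G^{\tau_0})$, by Lemma \ref{le:compare} if $G^{\tau_0}$ is expanding and by \eqref{eq:etaK} if not. By \eqref{eq:lsc} there is a largest $\tau\in[-\tau_0,\tau_0)$ with $K(G^\tau)\preceq K(F)$. Equality holds by Lemma \ref{le:jump}, and $\eta(G^\tau)\ge0$ by \eqref{eq:etaK}.

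\step{3}{Prove continuity.}
The solution of (a) is unique, by Lemma \ref{le:compare} applied to two members of the family. Let $\mu_j\to\mu_*\ne0$ with $\eta(F_j)\ge0$ and $\tau(\mu_j)\to\tau_*$. Then $F_j\to F_*$ and $G_j\to G_*$, both limits are expanding, and we can assume $K(F_j)=K(G_j)$ converges. By \eqref{eq:lsc} its limit is $\succeq$ both $K(F_*)$ and $K(G_*)$. By Lemma \ref{le:jump} these two are equal, so $\tau_*=\tau(\mu_*)$. Thus $\tau$ is continuous on the closed set $\eta(F)\ge0$, and by Step 1 on the closed set $\eta(F)\le0$.
\end{proof}

When $T\in\cJ$ the family $G^{\tau,\tau}$ can jump over $K(F)$, and we need both parameters.

\begin{proposition}
If $T\in\cJ$, then $\eta(T)>0$ and there are $u,v=O(\delta)$, continuous for $\mu\neq0$, with $K(G^{u,v})=K(F)$.
\label{pr:J}
\end{proposition}

\begin{proof}
We have $a<1$ and $n>m$, so $\eta(T)=T_L^{n-m}(0)>0$. Thus all perturbations of $T$ are expanding. Let $\alpha=a^{m-1}b$ and $\gamma=a^{m-2}b^2$; these are the two numbers in \eqref{eq:alphagamma}.

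\step{1}{Define return maps.}
Put $\xi(F)=F^m(0)=o(1)$ and $\Phi_i=F_L^{m-2}F_RF_i$. Define $\hat F$ by
\[
\hat F(0)=1,\qquad\hat F_L'(z)=\Phi_R'(\xi z),\qquad\hat F_R'(z)=\Phi_L'(\xi z).
\]
If $\xi<0$, this is $F^m$ near $0$ in the coordinate $z/\xi$. It is a perturbation of the skew tent map $\hat T$ with $(a,b)=(\gamma,\alpha)$. We have $\hat T\notin\cJ$ because $\gamma>1$, and $\eta(\hat T)=1-\alpha+\frac1{\gamma-1}\ge0$.

Put $\xi^+(F)=\max(\xi(F),\eta(\hat F))$, and call $F$ {\em renormalisable} if $\xi\le0\le\xi^+$. In that case $|F^{jm}(0)|\le C|\xi|$ for all $j$, so $K(F)$ is a concatenation of blocks. It is $(RL^{m-2}R)^\infty$ if $\xi=0$. If $\xi<0$ it is obtained from $K(\hat F)$ by substituting $RL^{m-2}R$ for $L$ and $RL^{m-1}$ for $R$.

Conversely, suppose the orbit of $1$ follows a concatenation of blocks, with $0$ allowed to count as either letter. Then $F^{jm}(0)$ is a bounded orbit of the map with pieces $\Phi_L,\Phi_R$. This is impossible if $\xi>0$, and also if $\xi<0$ and $\eta(\hat F)<0$. So $F$ is renormalisable.

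\step{2}{Match the return maps.}
Define $v(\tau)$ by $\xi(G^{\tau,v(\tau)})=\xi(F)$. Let $\bar m=\sum ia^i/\sum a^i$, with sums over $1\le i\le m-1$. Along the curve $c_m=0$ we have $b=a^{1-m}\sum a^i$, so $d\log b/d\log a=\bar m-m+1$. Hence $v(0)=O(\delta)$, and the difference quotients of $v$ are $\bar m-m+1+o(1)$. The return maps of $G^{\tau,v(\tau)}$ therefore satisfy the transversality estimates, relative to $\hat F$, with
\[
\omega_L=\frac{d\log\gamma}{d\log a}=2\bar m-m,\qquad\omega_R=\frac{d\log\alpha}{d\log a}=\bar m.
\]
We check that $\omega$ is positive. Since $\alpha>1$ we have $a>\frac12$, so $\bar m\ge\frac{1+2a}{1+a}>\frac43$. Since $\gamma\ge(m-1)^2$ and $m\geq3$, at $q=\re/\gamma<1$ we have
\[
q\omega_L+(1-q)\omega_R=\bar m-q(m-\bar m)>\frac43-\frac{\re\,(m-\frac43)}{(m-1)^2}\ge\frac43-\frac{5\re}{12}>0.
\]
The same holds for slightly larger $q$.

Apply Proposition \ref{pr:match} to the return maps, and call the resulting member of the family $\bar G$. It depends continuously on $\mu$ and $\xi(\bar G)=\xi(F)$. If $\xi^+(F)=0$ then $\xi^+(\bar G)=0$. If $F$ is renormalisable, then $K(\bar G)=K(F)$ by Step 1.

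\step{3}{Match the maps.}
Consider the transverse family $\bar G^{\tau,\tau}$. The equation $K(\bar G^{\tau,\tau})=K(F)$ has at most one solution. If $F$ is renormalisable, the solution is $\tau=0$. If not, $K(F)$ is not a concatenation of blocks. Then the exception in Lemma \ref{le:jump} cannot occur, and Steps 2 and 3 of the previous proof give a solution $\tau=O(\delta)$ and its continuity at this $\mu$.

It remains to consider $\mu_j\to\mu_*$, with $F_*$ renormalisable, $F_j$ not renormalisable, and $\tau(\mu_j)\to\tau_*$. Let $G_j\to G_*$ be the matched maps and their limit. The sequences $K(G_j)=K(F_j)$ begin with more and more blocks, so $G_*$ is renormalisable by Step 1. We can assume that $\xi(F_j)>0$ for all $j$, or that $\xi^+(F_j)<0$ for all $j$. The same then holds for $G_j$, which is not renormalisable and whose sign of $\xi$ is determined by the $m$th letter of $K(G_j)$.

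So one of the functions $\xi,\xi^+$ vanishes at both $F_*$ and $G_*$. By Step 2 it also vanishes at $\bar G$ for $\mu=\mu_*$. Both functions are strictly decreasing along $\bar G^{\tau,\tau}$, because $c_m$ and $1-\alpha+\frac1{\gamma-1}$ have negative derivatives when $a$ and $b$ are scaled up together. Thus $\tau_*=0$.
\end{proof}

\section{Proofs of the existence theorems}
\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{th:all} and \ref{th:simple}]
\step{1}{Choose $g$ and $h$ when $T$ is chaotic.}
If $\eta(T)\ge0$, use Proposition \ref{pr:match} with the family $G^{\tau,\tau}$, or Proposition \ref{pr:J}. If $\eta(T)<0$ and $a>1$, take $u=v=0$. If $\eta(T)<0$ and $a<1$, take $u=v=O(\delta)$ so that the attracting cycles have equal multipliers. This is possible because the logarithm of the modulus of the multiplier increases at rate $n+o(1)$. Lemma \ref{le:pull} or \ref{le:knead} gives $h$, and Lemma \ref{le:holder} gives the H\"older exponent.

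If $T$ has an attracting cycle avoiding $0$, then $\eta(T)<0$ and $a<1$. Since $u=v$ preserves the slope ratio, Lemma \ref{le:lip}b gives part 3 of Theorem \ref{th:all}.

\step{2}{Choose $g$ and $h$ when $T$ is simple.}
If there is at most one cycle, take $u=v$, chosen to match its multiplier (and zero if there is no cycle). Both parts of Lemma \ref{le:lip} then apply. This includes the non-chaotic side of the bifurcation when $(a_L,a_R)\in\cC$.

Suppose there are two cycles. Up to $o(1)$, the derivative of the logarithm of the modulus of a multiplier with respect to $(u,v)$ is the pair of numbers of points of the cycle on each side. These pairs are $(1,0),(0,1)$ or $(0,1),(1,1)$. So both multipliers are matched by unique, continuous $u,v=O(\delta)$, and Lemma \ref{le:lip}a applies.

For the second statement of Theorem \ref{th:simple}, use Lemma \ref{le:formal} with $k=2$, so that $F'-G'=o(\mu)$ on bounded intervals. When there are two cycles, keep $u=v$ and add $t z^2$ to the quadratic piece $G_i$. This preserves the slope ratio. For a cycle of period $l$, the corresponding derivative with respect to $(u,t)$ is $\big(l,\frac2{a_i}\sum z\big)+o(1)$, summed over its points on side $i$.

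The two vectors are independent. This is clear for two fixed points, and when $i=L$. In the remaining case, let $z_R$ and $z_R'$ be the positive points of period one and two of $T$. Then
\[
z_R'-2z_R=\frac{1+a_L}{1-a_La_R}-\frac2{1-a_R}=\frac{(a_L-1)(a_R+1)}{(1-a_La_R)(1-a_R)}\ne0.
\]
So both multipliers are matched by continuous $u,t=o(\mu)$. The coefficient $t_2$ changes by $t/\nu=o(1)$, and both parts of Lemma \ref{le:lip} apply.

In every case the coefficients of $g$ are continuous, including at $\mu=0$.

\step{3}{Show that $h$ is continuous in the rescaled coordinate.}
Let $\mu_j\to\mu_*$, with limit maps $F_*,G_*$ and conjugacy $h_*$. We allow $\mu_*=0$, in which case $F_*=G_*=T$ and $h_*$ is the identity. Since the maps $h_j$ are increasing, locally uniform convergence follows from convergence along sequences tending to the points of a dense set. We use the dense set of Lemma \ref{le:orbits}.

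Suppose $z$ first reaches $0$ under $F_*$ along the word $w$. For large $j$, $h_j$ maps $(F_j)_w^{-1}(0)$ to $(G_j)_w^{-1}(0)$, and these points converge to $z$ and $h_*(z)$.

Suppose instead that $z$ enters the interior of an interval $V$ along $w$ without meeting $0$. Then $h_j(z)=(G_j)_w^{-1}H_\sigma(F_j)_w(z)$, which converges provided $\sigma$ does. By Lemma \ref{le:koenigs} this is in doubt only in the escaping case with $\eta(F_j)\to0$. There $\sigma=|\kappa_\Psi(G_j(1))|/|\kappa_\Phi(F_j(1))|^\chi$, and this tends to $1$ by Proposition \ref{pr:match}b, as required.

\step{4}{Return to the original coordinate.}
Use the original labels $L,R$. On $x<0$ let $\Phi=f_L$ if $a_L>0$, and $\Phi=f_Rf_L$ if both slopes are negative. On $x>0$ let $\Phi=f_R$ if $a_R>0$. On each half-line so treated, let $\Psi$ be the same composition for $g$. The multipliers $\lambda,\tilde\lambda$ are positive, and $\tilde\lambda/\lambda=1+O(\mu)$.

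The map $\tilde h=\kappa_\Psi h\kappa_\Phi^{-1}$ satisfies $\tilde h(\lambda\zeta)=\tilde\lambda\tilde h(\zeta)$ for $|\zeta|\ge C|\nu|$ on this half-line. By Step 3 with $\mu_*=0$, $\tilde h(\zeta)/\zeta\to1$ uniformly on a fundamental domain at distance of order $|\nu|$ from $0$. Any fixed $\zeta$ is $O(\log(1/|\mu|))$ steps from this domain, and $\mu\log|\mu|\to0$. So $\tilde h(\zeta)\to\zeta$.

Thus $h(x;\mu)$ converges as $\mu\to0$, from either side, to $h(x;0)=\kappa_\Psi^{-1}\kappa_\Phi(x)$, evaluated at $\mu=0$. An untreated half-line is mapped into a treated one, and there the relation $h=g_i^{-1}hf_i$ gives convergence. The limit $h(\cdot;0)$ is a conjugacy and a $C^1$ diffeomorphism, with both one-sided derivatives at $0$ equal to $1$.

By monotonicity $h$ is jointly continuous. Given $\ee$, we can therefore choose $p$, and then $\mu_0$, so that $|h(\pm p;\mu)\mp p|<\ee p$. For small $p$ both $N$ and $M(\mu)=h(N;\mu)$ lie in $(-p_0,p_0)$, where $f$ and $g$ were not modified.
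\end{proof}

\section{Obstructions to better conjugacies}
\label{sec:sharp}

For part 3 of Theorem \ref{th:sharp} we need a polynomial analogue of Liv\v{s}ic's theorem \cite{Li}.

\begin{lemma}
Let $a>0$, $b>1$ and $ab>1$. Let $\psi$ equal a polynomial $\psi_L$ on $z<0$ and a polynomial $\psi_R$ on $z>0$. Suppose $\psi$ sums to zero over every repelling cycle of $T$ in $[1-b,1]\setminus\{0\}$. Then there is a polynomial $\varphi$ with $\psi_i=\varphi\circ T_i-\varphi$ for $i=L,R$.
\label{le:livsic}
\end{lemma}

\begin{proof}
Let $z_R=\frac1{1+b}$. First suppose $\frac1{ab}+\frac1{b^2}<1$, which is equivalent to $c_3<z_R$. Since $\psi_R(z_R)=0$, we can solve $\psi_R=\varphi\circ T_R-\varphi$ in powers of $z-z_R$. Subtracting $\varphi\circ T-\varphi$, we may assume $\psi_R=0$.

The point $y=T_L^{-1}(z_R)$ lies in $(1-b,0)$, and $T_R^{-1}$ maps $(1-b,1)$ into $(0,1)$. So for large $j$ the fixed point $y_j$ of $T_L^{-1}T_R^{-j}$ lies on a repelling cycle with itinerary $LR^j$. Thus $\psi_L(y_j)=0$. Since $y_j\to y$ and $y_j\ne y$, we get $\psi_L=0$.

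Otherwise Lemma \ref{le:renorm} applies with $j=2$, and gives a skew tent map with $(a,b)$ replaced by $(b^2,ab)$. Both new values exceed $1$, and each further renormalisation at least squares the smaller one. So the first case is reached after finitely many steps, and we can use induction. It gives a polynomial $\varphi$ with
\[
\psi_i+\psi_R\circ T_i=\varphi\circ T_R\circ T_i-\varphi,\qquad i=L,R.
\]
For $i=R$ this says that $\pi=\psi_R-(\varphi\circ T_R-\varphi)$ satisfies $\pi+\pi\circ T_R=0$. The leading coefficient shows that $\pi=0$. The equation for $i=L$ then gives $\psi_L=\varphi\circ T_L-\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
In parts 1 and 2 we perturb a piecewise-linear family at a sequence of values $\mu_j\to0$. The perturbations have disjoint supports in the $(x,\mu)$-plane, and are so small that their sum is $C^\infty$ and flat at the origin. Mirror images follow from $(x,\mu)\mapsto(-x,-\mu)$.

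\step{1}{Prove part 1.}
A map with two polynomial pieces has finitely many strict local extrema, and the fixed point set of each iterate has finitely many components. We violate one of these properties arbitrarily close to $x=0$.

If $a_R\in\{0,1\}$, or if $a_La_R=1$ with $a_L<0$, add $\re^{-1/x^2}\sin(1/x)$ to the right piece of \eqref{eq:tent} and take $\mu=0$. This gives infinitely many extrema, isolated fixed points, or isolated points of period two, respectively.

If $a_R=-1$ and $\nu=\mu>0$, then the second iterate of \eqref{eq:tent} is the identity on $(0,\mu)$. On the $n$th arc take $\nu=\mu$, $s_L=a_L-\mu$ and $s_R=-s_L^{1-n}$. For $\mu>0$ the $2n$th iterate is then the identity on an interval to the left of $0$, as in row 4. In either case choose a small subinterval $J$ that first returns to itself after the full period. Add a small function supported in $J$ whose zero set has infinitely many components. In $J$ this zero set is the fixed point set of the return map.

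\step{2}{Prove part 2.}
This is the usual functional obstruction between two hyperbolic cycles \cite{Be}. Take $\mu$ of the sign for which \eqref{eq:tent} has two cycles. Choose an orbit that comes from the repelling cycle, tends to the attracting cycle, and avoids $0$. Let $J$ be a small interval about one of its points, so that the backward and forward images of $J$ along this orbit miss $J$ and $0$. Add a small non-zero function with compact support in $J$. The resulting map $f$ is not analytic on $J$.

Suppose a $C^1$ diffeomorphism $h$ conjugates $f$ to a map $g$ with two polynomial pieces. Since $a_L\ne a_R$, it sends $0$ to the point where the pieces of $g$ meet. Near each cycle $f$ is affine, and the return map of $g$ is analytic with the same multiplier, so is analytically linearisable by Koenigs' theorem. A $C^1$ germ that commutes with a linear contraction is linear. So $h$ is analytic near both cycles.

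The conjugacy relation carries analyticity from the repelling cycle to $J$, and from the attracting cycle to $f(J)$. Then $f=h^{-1}gh$ is analytic on $J$, a contradiction.

\step{3}{Prove part 3.}
Take the sign of $\mu$ for which $T$ is chaotic. A conjugacy sends the turning point of $f$ to that of $g$. These are extrema of the same type, so the conjugacy is increasing, the constant terms have the same sign, and itineraries are preserved. Rescale $g$ by its own constant term to obtain $G$.

Apply Lemma \ref{le:formal} to $f$ with degree $k+1$ and rescale. This gives $F$ and a normal form $\tilde F$ of degree $k+1$, with $F'-\tilde F'=o(|\mu|^k)$ on bounded intervals. Put $\psi_i=(\tilde F_i'-G_i')/a_i$. One of these polynomials is constant. The other has degree at most $k$, and its coefficient of $z^k$ is $(k+1)(t_{k+1}^*+o(1))\nu^k/a_i$. So the norm $\Delta$ of the coefficient vector of $\psi$ satisfies $c|\mu|^k\le\Delta=o(1)$.

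If $\varphi\circ T_i-\varphi$ is constant, then the polynomial $\varphi$ is constant. So by Lemma \ref{le:livsic}, the sums over repelling cycles of $T$ that avoid $0$ separate the points of the finite-dimensional space of possible $\psi$. Hence there is a fixed finite collection of such cycles, one of which has $|\sum\psi|\ge c\Delta$.

This cycle continues to cycles of $F$ and $G$, with multipliers $\lambda$ and $\tilde\lambda$. For small $p$ these are the only cycles with that itinerary, so they correspond under the conjugacy. They are $O(\Delta)$ apart and $G''=o(1)$, so
\[
\log|\lambda|-\log|\tilde\lambda|=\sum\psi+o(\Delta).
\]
If the conjugacy is bi-H\"older with exponent $\theta$, then comparing backward orbits that converge to the two cycles gives $\theta\le\log|\tilde\lambda|/\log|\lambda|\le1/\theta$. Therefore $\theta\le1-c\Delta\le1-c|\mu|^k$.
\end{proof}

\section{Discussion}
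\label{sec:disc}

The skew tent map is a topological normal form for exactly the slopes outside $\cE$, provided its slopes are allowed to vary by $O(\mu)$. The extra terms in \eqref{eq:g} have two different roles. Without chaos, one quadratic term makes a bi-Lipschitz conjugacy differentiable off a countable set. With chaos, no finite number of terms gives even a Lipschitz conjugacy in general, but each term brings the H\"older exponent closer to $1$ by one power of $\mu$.

We have shown that $h$ is continuous in $\mu$. The $C^1$ dependence hoped for in \cite{GS} generally fails for the piecewise-linear form. To see this, suppose $|a_L|,|a_R|<1$ and $a_L\neq a_R$. An increasing differentiable conjugacy to \eqref{eq:tent} forces $s_L$ to be the multiplier of the left fixed point for $\mu<0$. For $\mu>0$ it forces $s_L$ to be $f_L'(0)/f_R'(0)$ times the multiplier of the right fixed point. The one-sided derivatives of $s_L$ at $\mu=0$ then differ by $2\beta t_2^*/(1-a_L)$. Since $s_L=\big(h(f(x))-h(\nu)\big)/h(x)$ for fixed $x<0$, the function $h$ is not $C^1$ in $(x,\mu)$ unless $t_2^*=0$.

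Three questions remain. We have not shown that the H\"older constants are uniform in $\mu$. Our examples on $\cE$ are degenerate, so generic families with those slopes may still admit polynomial normal forms. Finally, the proofs rely on the order of the real line and say nothing about higher dimensions.

\end{document}
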